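\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{ther}{Theorem}[section]
\newtheorem{lem}[ther]{Lemma}
\newtheorem{prop}[ther]{Proposition}
\newtheorem{assu}[ther]{Assumption}
\theoremstyle{definition}
\newtheorem{exam}[ther]{Example}
\newtheorem{remark}[ther]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Coag}{\operatorname{Coag}}

\title{The exact range of universality for the coalescent tree\\ of a generalised logistic branching process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density-dependent Markov branching process starts from one individual, and a finite sample is taken at a late time. Cheek proved that, in the large carrying capacity limit, the sample has the coalescent tree of a density-independent supercritical process. He assumed bounded second moments and growth faster than a power $t^{1+\eps}$ of time. We remove both hypotheses and give a necessary and sufficient condition for this convergence. We deduce a sharp integral test on the growth rate, which for logistic growth requires only a finite offspring mean. We then follow the tree beyond the carrying capacity, where the supercritical tree is gradually replaced by a $\Lambda$-coalescent. For a logistic population sampled on first reaching its carrying capacity, the critical moment is of order $3/2$.
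\end{abstract}

\section{Introduction}
Coalescent trees connect population models with genetic data, and they are most useful when they do not depend on the details of the model. For populations of constant size this role is played by Kingman's coalescent \cite{Kingman} and the $\Lambda$-coalescents \cite{Pitman,Sagitov}. For a population growing from a single founder, the natural candidate is the tree of a supercritical branching process \cite{HJR,Johnston}. But growth eventually meets competition, as in the logistic branching process \cite{Lambert}, and so one would like to know how much competition the supercritical tree can withstand.

Cheek \cite{Cheek} gave the first answer. He showed that the tree survives in the large carrying capacity limit if the reproduction rates have a uniformly bounded second moment and, until sampling, the growth rate per individual at size $n$ is at least a multiple of $n^{-\alpha}$ for some $\alpha<1$. He asked what happens for heavy-tailed offspring distributions, and for samples taken after the carrying capacity is reached.

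Later work treats the two phases of the population separately. Dai Pra and Kern \cite{DK25} extended Cheek's result to a two-type logistic model with selection and finite variance, sampled when its size reaches $\kappa-\kappa^\beta$, where $\kappa$ is the carrying capacity and $0<\beta<1$. For populations which are large from the start, Garrett and Nava Trejo \cite{GN}, building on work of Forien, obtained Kingman, Beta and Bolthausen--Sznitman coalescents from logistic models with $2+\eps$ moments or with power law offspring probabilities. Andr\'e, Foutel-Rodier and Schertzer \cite{AFS} obtained Kingman's coalescent for general density dependence with finite variance, started near a stable equilibrium.

Here we determine exactly when Cheek's conclusion holds, for arbitrary density dependence and arbitrary stopping times (Theorem \ref{criterion}). The condition leads to an integral test which contains his theorem and cannot be weakened (Theorem \ref{test}). For populations with a stable carrying capacity we find the time at which universality ends and the limits which take over, for general offspring distributions and up to arbitrarily late times (Theorem \ref{beyond}). Finally we settle the boundary case of sampling at the moment when a logistic population reaches its carrying capacity (Theorem \ref{threehalves}).

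We encode genealogies by the modified lookdown construction of Donnelly and Kurtz \cite{DK99}, which was applied to logistic branching in \cite{GN}. The coupling with exponential growth, and the use of the reciprocal population size to control genetic drift, come from \cite{Cheek}. The main new ingredients are Lyapunov functions which balance the growth rate against the tail of the offspring distribution, and a matching lower bound on genetic drift.

Section \ref{model} sets out the model and Section \ref{results} states the results. Section \ref{sampling} represents the sample by the lookdown construction, and Section \ref{drift} bounds genetic drift from above and below. Section \ref{coupling} couples the model with exponential growth and proves the criterion and the test. Section \ref{capacity} studies the population near its carrying capacity, and Section \ref{coalescence} proves the remaining results.

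\section{A generalised logistic branching process}\label{model}
We write $[m]=\{1,\dots,m\}$, $(x)_k=x(x-1)\cdots(x-k+1)$, and $I$ for an indicator. The letter $C$ denotes positive constants which do not depend on $\kappa$ or on the population size. Unspecified limits are as $\kappa\to\infty$.

\subsection{Reproduction rates}
In the model with index $\kappa\in\mathbb N$, an individual in a population of size $n$ is replaced by $i\ge0$ children at rate $\Lambda_i^{\kappa,n}$. We suppose that $\sum_i\Lambda_i^{\kappa,n}<\infty$ and that the process does not explode. The growth rate per individual is $\bar\Lambda^{\kappa,n}=\sum_i(i-1)\Lambda_i^{\kappa,n}$.

\begin{assu}\label{intrinsic}
There are intrinsic rates $\Lambda_i^\infty\geq0$ such that $\sum_i|\Lambda_i^{\kappa,n}-\Lambda_i^\infty|\to0$ for each $n$, and $r=\sum_i(i-1)\Lambda_i^\infty$ lies in $(0,\infty)$.
\end{assu}
Proposition \ref{infinitemean} will show why $r$ is taken to be finite. The index $\kappa=\infty$ refers to the density-independent process with the intrinsic rates. Its extinction probability is $q<1$.

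\subsection{Genealogical structure}
Individuals carry Ulam--Harris labels: the founder is $\emptyset$ and the children of $u$ are $u1,u2,\dots$. Let $\mathcal N_\kappa(t)$ be the set of individuals alive at time $t$, with $\mathcal N_\kappa(0)=\{\emptyset\}$, and let $N_\kappa(t)$ be their number. The generator of $N_\kappa$ is
\[
Lf(n)=n\sum_{j\ge-1}\Lambda_{j+1}^{\kappa,n}\big(f(n+j)-f(n)\big).
\]
We call $j$ the size of the jump. Downward jumps have size one.

\subsection{Sampling time}
\begin{assu}\label{time}
The sampling time $T_\kappa$ is a stopping time for the natural filtration of $\mathcal N_\kappa$, it is finite unless the population dies out, and $T_\kappa\to\infty$ in probability.
\end{assu}
We set $N_\kappa(T_\kappa)=0$ if $T_\kappa=\infty$. Assumptions \ref{intrinsic} and \ref{time} are in force throughout, except where stated.

\subsection{Examples}
The following examples are from \cite{Cheek}, but their intrinsic rates now need only have a finite mean.
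\begin{exam}[Logistic growth]\label{logistic}
$\Lambda_0^{\kappa,n}=\Lambda_0^\infty+rn/\kappa$, and $\Lambda_i^{\kappa,n}=\Lambda_i^\infty$ for $i\ge1$.
\end{exam}
\begin{exam}[Gompertz growth]\label{gompertz}
For $\kappa\geq 2$, $\Lambda_0^{\kappa,n}=\Lambda_0^\infty+r\log n/\log\kappa$, and $\Lambda_i^{\kappa,n}=\Lambda_i^\infty$ for $i\ge1$.
\end{exam}
\begin{exam}[Reduced reproduction]\label{reduced}
$\Lambda_0^{\kappa,n}=\Lambda_0^\infty>0$, $\Lambda_2^{\kappa,n}=(\Lambda_2^\infty-rn/\kappa)^+$, and all other rates are zero.
\end{exam}

\section{Coalescent tree}\label{results}
Fix $m\ge2$. If $N_\kappa(T_\kappa)\ge m$, sample $m$ individuals uniformly without replacement at time $T_\kappa$. For $t\le T_\kappa$, let $\pi_\kappa(t)$ be the partition of $[m]$ which groups the sampled individuals by their ancestor at time $t$. For $t>T_\kappa$, let it consist of singletons. If $N_\kappa(T_\kappa)<m$, set $\pi_\kappa(t)=\dagger$ for all $t$, where $\dagger$ is a cemetery state. The path $\pi_\kappa$ is the \emph{coalescent tree}.

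\subsection{Exponential growth}
\begin{prop}\label{limit}
If $\Lambda_i^{\kappa,n}=\Lambda_i^\infty$ and $T_\kappa=\kappa$, then $\pi_\kappa$ converges in total variation to a limit $\pi_\infty$. The limit is $\dagger$ with probability $q$. Otherwise $\pi_\infty(t)$ consists of singletons for all large $t$.
\end{prop}
This proposition only serves to define $\pi_\infty$; see \cite{Athreya} for related results in discrete time. Johnston \cite[Theorem 3.5]{Johnston} expressed the finite dimensional distributions of $\pi_\infty$ through the Kesten--Stigum martingale limit, which is non-degenerate when $\sum_{i\geq2}\Lambda_i^\infty i\log i<\infty$. Conditioned on not being $\dagger$, it is the limiting tree of \cite{Cheek}.

With an infinite mean, the branch points of the tree escape to infinity. This parallels the Eve property of continuous-state branching processes \cite{DL}.
\begin{prop}\label{infinitemean}
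Suppose that Assumption \ref{intrinsic} holds with $r=\infty$, and that $N_\infty$ does not explode. Then for each $t$, the probability that $\pi_\kappa(t)$ is a partition with more than one block tends to zero.
\end{prop}

\subsection{Generalised logistic growth}
We say that \emph{universality holds} if the law of the path $\pi_\kappa$ converges in total variation to that of $\pi_\infty$. This implies convergence conditional on $N_\kappa(T_\kappa)\geq m$. Put $c_\kappa(0)=0$ and
\[
c_\kappa(n)=n\sum_{i\ge2}\Lambda_i^{\kappa,n}\frac{(i)_2}{(n+i-1)_2},\qquad
A_\kappa(s)=\int_{s\wedge T_\kappa}^{T_\kappa}c_\kappa(N_\kappa(t))\,dt .
\]
The quantity $A_\kappa(s)$ measures the genetic drift between time $s$ and sampling.

\begin{ther}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item[(a)] Universality holds.
\item[(b)] $\pi_\kappa(t)$ converges in distribution to $\pi_\infty(t)$ for each $t$.
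\item[(c)] $\lim_{s\to\infty}\limsup_{\kappa\to\infty}\PP[A_\kappa(s)>\eps]=0$ for each $\eps>0$.
\end{enumerate}
\end{ther}

To turn (c) into a condition on the rates, define for $x\ge1$
\[
\gamma_{\kappa,n}(x)=\sum_{j\ge1}\Lambda_{j+1}^{\kappa,n}\frac{xj^2}{(x+j)^2},\qquad \gamma(x)=\sup_{\kappa,n}\gamma_{\kappa,n}(x).
\]
Call a non-increasing function $g:[1,\infty)\to(0,\infty)$ \emph{admissible} if
\begin{equation}\label{integral}
\int_1^\infty\frac{\gamma(x)}{x\,g(x)}\,dx<\infty .
\end{equation}

\begin{ther}\label{test}
Let $g:[1,\infty)\to(0,\infty)$ be non-increasing.
\begin{enumerate}
\item[(i)] Universality holds if $g$ is admissible and
\[
\PP\big[\bar\Lambda^{\kappa,N_\kappa(t)}\ge g(N_\kappa(t))\text{ for all }t<T_\kappa\text{ with }N_\kappa(t)\ge1\big]\to1 .
\]
\item[(ii)] Suppose that $g\le r$. Take $\Lambda_i^{\kappa,n}=\Lambda_i^\infty$ for $i\ge1$ and $\Lambda_0^{\kappa,n}=\Lambda_0^\infty+(r-g(n))I\{n>\kappa\}$, so that $\bar\Lambda^{\kappa,n}\ge g(n)$ for all $n$. If $g$ is not admissible, then universality fails for all deterministic $T_\kappa$ which grow sufficiently fast.
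\end{enumerate}
\end{ther}

If second moments are uniformly bounded then $\gamma(x)\le C/x$, so it suffices that $\int^\infty dx/(x^2g(x))<\infty$. Taking $g$ proportional to $x^{-\alpha}$ recovers the theorem of \cite{Cheek}. One may go down to $g(x)=x^{-1}(\log x)^{1+\eps}$ for large $x$, but not to $x^{-1}\log x$.

Second moments are not needed. Suppose that $\sum_{i\ge k}\Lambda_i^{\kappa,n}\le\sum_{i\ge k}\Lambda_i^*$ for all $k\ge2$, $\kappa$ and $n$. Integrating term by term in \eqref{integral} gives the following sufficient conditions for admissibility, where $0<\alpha<1$.
\[
\begin{array}{c|ccc}
g(x)\text{ proportional to}&1&(1+\log x)^{-1}&x^{-\alpha}\\\hline
\text{finite moment}&\sum_{i\geq 2} i\Lambda_i^*&\sum_{i\geq 2} i\log (i)\Lambda_i^*&\sum_{i\geq 2} i^{1+\alpha}\Lambda_i^*
\end{array}
\]
In particular, let $0<x<1$. A finite mean suffices for Example \ref{logistic} sampled on reaching size $x\kappa$, and for Example \ref{gompertz} sampled on reaching size $\kappa^x$.

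\subsection{Beyond the carrying capacity}
Define a rate $\rho_\kappa$ and a probability measure $\nu_\kappa$ on $[0,1]$ by
\[
\rho_\kappa=\kappa\sum_{i\geq 2}\Lambda_i^{\kappa,\kappa}\frac{(i)_2}{(\kappa+i)^2},\qquad
\nu_\kappa=\frac{\kappa}{\rho_\kappa}\sum_{i\geq 2}\Lambda_i^{\kappa,\kappa}\frac{(i)_2}{(\kappa+i)^2}\,\delta_{i/(\kappa+i)} .
\]
The next assumption makes $\kappa$ a stable carrying capacity, near which the birth rates vary little.
\begin{assu}\label{stable}
\begin{enumerate}
\item[(a)] There is an admissible $g$ with the following property. For each $\delta\in(0,1)$ there is $\eta>0$ such that, for all large $\kappa$,
\[
\bar\Lambda^{\kappa,n}\ge\eta g(n)\ \text{ for }n\le(1-\delta)\kappa,\qquad \bar\Lambda^{\kappa,n}\le-\eta g(\kappa)\ \text{ for }n\ge(1+\delta)\kappa .
\]
\item[(b)] $\liminf\rho_\kappa/\gamma(\kappa)>0$, and whenever $n_\kappa/\kappa\to1$,
\[
\kappa\sum_{i\geq 2}|\Lambda_i^{\kappa,n_\kappa}-\Lambda_i^{\kappa,\kappa}|\frac{(i)_2}{(\kappa+i)^2}=o(\rho_\kappa).
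\]
\end{enumerate}
\end{assu}
Part (b) is automatic if the birth rates do not depend on $\kappa$ or $n$. Examples \ref{logistic} and \ref{reduced} always satisfy the assumption, with $g=1$. Example \ref{gompertz} satisfies it with $g(x)=1/(1+\log x)$ if $\sum_{i\geq2}\Lambda_i^\infty i\log i<\infty$. Set
\[
H_\kappa=\inf\{t:N_\kappa(t)\ge\kappa/2\},\qquad \Theta_\kappa=\rho_\kappa(T_\kappa-H_\kappa)^+,
\]
with $\Theta_\kappa=0$ if $H_\kappa=\infty$.

For a probability measure $\nu$ on $[0,1]$, the $\Lambda$-coalescent with measure $\nu$ \cite{Pitman,Sagitov} starts from the singletons of $[m]$. While it has $l$ blocks, any given $k\geq2$ of them merge at rate
\[
\nu_{l,k}=\int x^{k-2}(1-x)^{l-k}\,\nu(dx).
\]
Given partitions $\pi$ and $\pi'$ of $[m]$, rank the blocks of $\pi$ by their least elements. Then $\Coag(\pi,\pi')$ is obtained by merging those blocks whose ranks share a block of $\pi'$.

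\begin{ther}\label{beyond}
Suppose that Assumption \ref{stable} holds.
\begin{enumerate}
\item[(i)] Universality holds if and only if $\Theta_\kappa\to0$ in probability.
\end{enumerate}
Suppose also that $\nu_\kappa\to\nu$ weakly. Let $\Pi$ be the $\Lambda$-coalescent with measure $\nu$, and let $\pi_\infty^*$ be an independent copy of $\pi_\infty$ conditioned on not being $\dagger$. The following limits are in finite dimensional distributions, conditional on $N_\kappa(T_\kappa)\ge m$.
\begin{enumerate}
\item[(ii)] If $\Theta_\kappa\to\theta\in(0,\infty)$ in probability given $H_\kappa<\infty$, then jointly
\[
\big(\pi_\kappa(T_\kappa-v/\rho_\kappa)\big)_{0\le v<\theta}\to\big(\Pi(v)\big)_{0\le v<\theta},\qquad
\big(\pi_\kappa(t)\big)_{t\ge0}\to\big(\Coag(\Pi(\theta),\pi_\infty^*(t))\big)_{t\ge0}.
\]
\item[(iii)] If $T_\kappa$ is deterministic and $\Theta_\kappa\to\infty$ in probability given $H_\kappa<\infty$, then
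\[
\big(\pi_\kappa(T_\kappa-v/\rho_\kappa)\big)_{v\ge0}\to\big(\Pi(v)\big)_{v\geq0}.
\]
\end{enumerate}
\end{ther}
The theorem also holds along subsequences, and $\nu_\kappa$ always has a convergent subsequence. Part (iii) places no upper bound on $T_\kappa$, so it includes times at which survival is a rare event.

\begin{remark}\label{dropH}
If $\rho_\kappa\log\kappa=o(g(\kappa))$, then $\Theta_\kappa$ may be replaced by $\rho_\kappa T_\kappa$ on $\{H_\kappa<\infty\}$; see Lemma \ref{half}. For Example \ref{logistic} this applies whenever $\sum_{i\geq2}\Lambda_i^\infty i\log i<\infty$. In all three examples, if the variance is finite then $\rho_\kappa$ is of order $1/\kappa$. Universality then holds for deterministic times exactly when $T_\kappa=o(\kappa)$.
\end{remark}

For a fixed offspring distribution we can say precisely when no subsequence is needed.
\begin{prop}\label{beta}
Suppose that $\Lambda_i^{\kappa,n}=\Lambda_i^\infty$ for $i\ge2$. Then $\nu_\kappa$ converges if and only if $U(x)=\sum_{i\le x}(i)_2\Lambda_i^\infty$ is regularly varying. Its index is then $2-\alpha$ for some $\alpha\in[1,2]$, and the limit is the $\mathrm{Beta}(2-\alpha,\alpha)$ distribution, read as $\delta_0$ when $\alpha=2$.
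\end{prop}
This is the family of limits found in \cite{Schweinsberg,GN}. Our last result concerns the endpoint which is excluded in both \cite{Cheek} and \cite{DK25}.

\begin{ther}\label{threehalves}
Consider Example \ref{logistic} with $T_\kappa=\inf\{t:N_\kappa(t)\ge\kappa\}$. If $\sum_ii^{3/2}\Lambda_i^\infty<\infty$, then universality holds. For each $p\in[1,3/2)$ there are intrinsic rates with $\sum_ii^p\Lambda_i^\infty<\infty$ for which it fails.
\end{ther}

We do not answer Cheek's questions about age dependence or about critical and subcritical intrinsic rates. We also do not treat selection as in \cite{DK25}, or the infinite mean equilibrium of \cite{GN}. The rest of the paper proves the results above.

\section{Sampling}\label{sampling}
We use the construction of \cite{DK99}, and include its proof because we need it at stopping times. First run the size process, recording the time of each event and its number $i$ of children. Then keep the living individuals in a list, whose positions are called levels. At an event which occurs while the population size is $n$, update the list as follows.
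\begin{itemize}
\item If $i=0$, remove the individual at level $n$.
\item If $i\ge1$, choose a uniform subset $J\subset[n+i-1]$ of size $i$. The individual at level $\min J$ is the parent. Its children are placed on $J$ in uniformly random order. The other $n-1$ individuals fill the remaining levels in their previous order.
\end{itemize}
If $B=J\cap[m]$ has at least two elements, we record the \emph{mark} $B$ at the time of the event.

\begin{lem}\label{lookdown}
Forgetting the levels gives the process $\mathcal N_\kappa$. On $\{N_\kappa(T_\kappa)\ge m\}$, the sample may be taken to be the lowest $m$ levels. Then $\pi_\kappa(t)$ is obtained by starting from singletons and reading the marks in $(t,T_\kappa]$ backwards in time, where a mark $B$ merges those current blocks whose ranks belong to $B$.
\end{lem}
\begin{proof}
Condition on the times and offspring numbers of all events. Suppose that the list is uniformly ordered given the identities of the individuals replaced so far. If the next event has $i\ge1$, the map
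\[
(\text{old list},\ J,\ \text{order of the children})\mapsto(\text{parent},\ \text{new list})
\]
is a bijection between sets of size $n!\binom{n+i-1}{i}i!=n(n+i-1)!$. If $i=0$, the old list corresponds bijectively to the removed individual together with the new list. In both cases the replaced individual is uniform, and the new list is uniformly ordered given that individual. By induction, the process without levels is $\mathcal N_\kappa$.

On the event that exactly $k$ events have occurred by time $T_\kappa$, the history of $\mathcal N_\kappa$ up to $T_\kappa$ is determined by the variables on which we conditioned and the first $k$ replaced individuals. So the list at time $T_\kappa$ is uniformly ordered given this history.

Finally, trace levels $1,\dots,l$ back through one event. If $|J\cap[l]|\le1$, or if the event is a death, their ancestors are at the same levels. Otherwise the levels in $J\cap[l]$ merge at $\min J$, and the others keep their order and close the gaps. Hence the ancestors of the sample always occupy the lowest levels, in the order of the ranks of their blocks.
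\end{proof}

Let $R_\kappa$ count the marks containing both $1$ and $2$. These occur at rate $c_\kappa(N_\kappa(t-))$, and the total rate of marks is at most $\binom m2c_\kappa(N_\kappa(t-))$. By Lemma \ref{lookdown}, $1$ and $2$ share a block of $\pi_\kappa(s)\neq\dagger$ exactly when $R_\kappa$ jumps in $(s,T_\kappa]$.

We shall use two standard facts about a counting process with continuous compensator $D$. First, it has finitely many jumps if and only if $D(\infty)<\infty$, almost surely. Second, let $\sigma\le\tau$ be stopping times and let $p$ be the probability of a jump in $(\sigma,\tau]$. Then
\begin{equation}\label{lenglart}
p\le\eps+\PP[D(\tau)-D(\sigma)>\eps],\qquad \PP[D(\tau)-D(\sigma)>\eps]\le(1+1/\eps)p .
\end{equation}
These inequalities follow by optional stopping, respectively when $D-D(\sigma)$ first exceeds $\eps$ and at the first jump after $\sigma$.

\section{Genetic drift}\label{drift}
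Comparing summands gives
\begin{equation}\label{compare}
\gamma_{\kappa,n}(n)\le c_\kappa(n)\le4\gamma_{\kappa,n}(n),\qquad n\sum_{j>n}\Lambda_{j+1}^{\kappa,n}\le4c_\kappa(n).
\end{equation}
Also $x\gamma(x)$ is non-decreasing, $\gamma(x)/x$ is non-increasing, and $\gamma(1)>0$. For admissible $g$, put
\[
V(x)=\int_x^\infty\frac{\gamma(y)}{y\,g(y)}\,dy,
\]
which decreases to zero. Since $g$ is non-increasing, $\int_x^\infty\gamma(y)y^{-1}dy\le g(x)V(x)$. Now use $\int_x^\infty j^2(y+j)^{-2}dy=j^2/(x+j)$, and $\gamma(y)\geq x\gamma(x)/y$ for $y\geq x$. We obtain, for all $\kappa$ and $n$,
\begin{equation}\label{defect}
\sum_{j\ge1}\Lambda_{j+1}^{\kappa,n}\frac{j^2}{x+j}\le g(x)V(x),\qquad \frac{\gamma(1)}x\le\gamma(x)\le g(x)V(x).
\end{equation}
The first inequality says that the part of the mean carried by very large families is negligible beside $g$. This makes $V$, which is a concave function of $1/x$, a Lyapunov function.

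\begin{lem}\label{lyapunov}
Let $g$ be admissible and $\eta>0$. There is an integer $a\geq 2$ such that the functions $\psi(n)=1/(n+a)$ and $V_a(n)=V(n+a)$ satisfy
\[
L\psi(n)\le-\frac{\eta g(n)}{2+2a}\,\psi(n),\qquad LV_a(n)\le-\frac{\eta}{8(1+a)^2}\,c_\kappa(n)
\]
whenever $n\geq1$ and $\bar\Lambda^{\kappa,n}\ge\eta g(n)$.
\end{lem}
\begin{proof}
Write $x=n+a$. As the growth rate is positive, \eqref{defect} gives
\[
\Lambda_0^{\kappa,n}\le\sum_{j\ge1}j\Lambda_{j+1}^{\kappa,n}\le2g(1)V(1).
\]
So by \eqref{defect} again, $\sum_{j\ge-1}\Lambda_{j+1}^{\kappa,n}j^2/(x+j)\le Cg(x)V(x)\le Cg(n)V(a)$, where $C$ does not depend on $a$. For large enough $a$ it follows that
\begin{equation}\label{harmonic}
\sum_{j\ge-1}\Lambda_{j+1}^{\kappa,n}\frac{xj}{x+j}=\bar\Lambda^{\kappa,n}-\sum_{j\ge-1}\Lambda_{j+1}^{\kappa,n}\frac{j^2}{x+j}\ge\frac\eta2g(n).
\end{equation}
Let $f(x)=\int_x^\infty w(y)dy$, where $w\geq0$ and $y^2w(y)$ is non-decreasing. For each $j\ge-1$,
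\[
f(x+j)-f(x)\le-x^2w(x)\int_x^{x+j}\frac{dy}{y^2}=-w(x)\frac{xj}{x+j}.
\]
By \eqref{harmonic}, the generator applied to $f(\cdot+a)$ at $n$ is at most $-\eta nw(x)g(n)/2$.

Taking $w(y)=y^{-2}$ and using $n/x\ge1/(1+a)$ gives the first claim. For the second take $w(y)=\gamma(y)/(yg(y))$. Then
\[
nw(x)g(n)\ge\frac nx\gamma(x)\ge\frac{n^2}{x^2}\gamma(n)\ge\frac{c_\kappa(n)}{4(1+a)^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{upper}
Let $g$ be admissible. Let $S$ be the first time $t\ge s$ at which $N_\kappa(t)\ge1$ and $\bar\Lambda^{\kappa,N_\kappa(t)}<g(N_\kappa(t))$. With $a$ as in Lemma \ref{lyapunov} for $\eta=1$,
\[
\EE\int_s^Sc_\kappa(N_\kappa(t))\,dt\le 8(1+a)^2\,\EE\big[V_a(N_\kappa(s))I\{N_\kappa(s)>0\}\big].
\]
\end{lem}
\begin{proof}
The process $8(1+a)^2V_a(N_\kappa(t))+\int_s^tc_\kappa(N_\kappa(u))du$, for $t\geq s$ and stopped at $S$, is a non-negative local supermartingale. The integral vanishes if $N_\kappa(s)=0$.
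\end{proof}

For the opposite direction, we show that crossing from size $2^k$ to size $2^{k+1}$ takes at least as long as the growth rate suggests.

\begin{lem}\label{lower}
Fix $\kappa\in\mathbb N\cup\{\infty\}$, and allow $r=\infty$ provided there is no explosion. Suppose that $\Lambda_i^{\kappa,n}=\Lambda_i^\infty$ for $i\ge1$ and that $\sup_n\Lambda_0^{\kappa,n}<\infty$. Write $\gamma$ for the common value of the $\gamma_{\kappa,n}$, and put $\mu(n)=\sum_{j=-1}^nj\Lambda_{j+1}^{\kappa,n}$. Suppose that for all large $k$ there are $G_k>0$ with
\[
\mu(n)\le G_k\ \text{ for }2^k\le n<2^{k+1},\qquad\text{and that}\qquad \sum_k\gamma(2^k)/G_k=\infty .
\]
Then almost surely, either the population dies out or $\int_0^\infty c_\kappa(N_\kappa(t))dt=\infty$.
\end{lem}
\begin{proof}
Drop the index $\kappa$, and work on the event that the population survives and the integral is finite. Since $c(n)>0$ for $n\geq 1$, each state is visited finitely often, so $N(t)\to\infty$. By \eqref{compare}, only finitely many jumps exceed the current population size. The local martingale
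\[
M(t)=\sum_{u\le t}\frac{\Delta N(u)}{N(u-)}I\{\Delta N(u)\le N(u-)\}-\int_0^t\mu(N(u))\,du
\]
has bounded jumps. At size $n$ its predictable quadratic variation grows at rate
\[
\frac1n\sum_{j=-1}^nj^2\Lambda^{\kappa,n}_{j+1}\le4\gamma(n)+\frac Cn\le Cc(n).
\]
Hence $M$ converges on our event.

Let $\tau_k=\inf\{t:N(t)\ge2^{k+1}\}$ and $\sigma_k=\sup\{t<\tau_k:N(t)<2^k\}$. Then $\sigma_k\ge\tau_{k-1}\to\infty$, and $2^k\le N<2^{k+1}$ on $[\sigma_k,\tau_k)$. As $\log(1+x)\le x$, for large $k$ we have
\[
\log2\le\log\frac{N(\tau_k)}{N(\sigma_k-)}\le G_k(\tau_k-\sigma_k)+M(\tau_k)-M(\sigma_k-).
\]
So eventually $\tau_k-\sigma_k\ge1/(2G_k)$. On $[\sigma_k,\tau_k)$ we have $c(N)\ge\gamma(2^k)/2$. Summing over $k$ shows that the integral is infinite, so our event is null.
\end{proof}

\section{Coupling with exponential growth}\label{coupling}
We begin by constructing the limiting tree.
\begin{proof}[Proof of Proposition \ref{limit}]
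For the density-independent rates,
\[
\int_1^\infty\frac{\gamma(x)}x\,dx=\sum_{j\ge1}\Lambda_{j+1}^\infty\frac{j^2}{1+j}<\infty,
\]
so $g=r$ is admissible. By Lemma \ref{upper}, the process $N_\infty$ has finitely many marks almost surely. Let $\pi_\infty=\dagger$ if it dies out. Otherwise obtain $\pi_\infty(t)$ by reading all the marks in $(t,\infty)$ backwards. On survival $N_\infty(t)\to\infty$, so the tree of the lowest $m$ levels at time $t$ equals $\pi_\infty$ for all large $t$.
\end{proof}

\begin{lem}\label{couple}
For each $s$, the processes can be coupled so that the sizes and marks of $N_\kappa$ and $N_\infty$ agree on $[0,s]$ with probability tending to one. This remains true under the hypotheses of Proposition \ref{infinitemean}.
\end{lem}
\begin{proof}
As in \cite[Section 4]{Cheek}, while both sizes equal $n$, let events with $i$ children occur simultaneously at rate $n\min\{\Lambda_i^{\kappa,n},\Lambda_i^\infty\}$, and use the same set $J$. For any $n_0$, the probability of a disagreement by time $s$ is at most
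\[
\PP\Big[\sup_{t\le s}N_\infty(t)>n_0\Big]+sn_0\max_{n\le n_0}\sum_i|\Lambda_i^{\kappa,n}-\Lambda_i^\infty| .
\]
Let $\kappa\to\infty$ and then $n_0\to\infty$.
\end{proof}

Call a family of probabilities indexed by $s$ and $\kappa$ \emph{negligible} if its $\limsup$ as $\kappa\to\infty$ tends to zero as $s\to\infty$.

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (a) implies (b). Assume (b). The probability that $R_\kappa$ jumps in $(s,T_\kappa]$ is at most
\[
\PP[1\text{ and }2\text{ share a block of }\pi_\kappa(s)]+\PP[T_\kappa>s,\ N_\kappa(s)>0,\ N_\kappa(T_\kappa)<m].
\]
The first term is negligible by (b) and Proposition \ref{limit}. The second equals
\[
\PP[T_\kappa>s,\ N_\kappa(s)>0]-\PP[T_\kappa>s,\ N_\kappa(T_\kappa)\ge m].
\]
By Lemma \ref{couple} and (b), this tends to $\PP[N_\infty(s)>0]-(1-q)$, so it too is negligible. Now (c) follows from \eqref{lenglart}.

Assume (c). By \eqref{lenglart}, the probability of a mark in $(s,T_\kappa]$ is negligible. We claim that the same holds for the event
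\[
E=\{T_\kappa>s,\ N_\kappa(s)\ge m,\ N_\kappa(T_\kappa)<m\}.
\]
On $E$ the population visits size $m$ at or after time $s$, and the waiting time $\xi$ from the first such visit to the next event elapses by time $T_\kappa$. Thus $A_\kappa(s)\ge c_\kappa(m)\xi$. The variable $\xi$ is exponential with a rate bounded in $\kappa$, and $c_\kappa(m)\to c_\infty(m)>0$. So $\PP[E]\le\PP[A_\kappa(s)>\eps]+C\eps$ for large $\kappa$, which proves the claim.

Under the coupling of Lemma \ref{couple}, $\pi_\kappa=\pi_\infty$ unless one of the following occurs:
\begin{itemize}
\item the coupling fails by time $s$, or $T_\kappa\le s$, or $E$ occurs;
\item $N_\kappa$ has a mark in $(s,T_\kappa]$, or $N_\infty$ has a mark after $s$;
\item $1\le N_\infty(s)<m$, or $N_\infty$ dies out after time $s$.
\end{itemize}
Each has negligible probability, which gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
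(i) With $S$ as in Lemma \ref{upper}, the hypothesis gives $\PP[S<T_\kappa]\to0$. By Markov's inequality and Lemmas \ref{upper} and \ref{couple},
\[
\limsup_{\kappa\to\infty}\PP[A_\kappa(s)>\eps]\le C\eps^{-1}\EE\big[V_a(N_\infty(s))I\{N_\infty(s)>0\}\big].
\]
The right side vanishes as $s\to\infty$ by bounded convergence. Apply Theorem \ref{criterion}.

(ii) The part of \eqref{integral} over $[2^{k-1},2^k]$ is at most $2\gamma(2^k)/g(2^k)$. So Lemma \ref{lower} applies to each $\kappa$ with $G_k=g(2^k)$. We can therefore choose $t_\kappa>\kappa$ with
\[
\PP\Big[N_\kappa(t_\kappa)>0,\ \int_\kappa^{t_\kappa}c_\kappa(N_\kappa(t))dt\le1\Big]\le\frac1\kappa .
\]
If $T_\kappa\ge t_\kappa$ and $\kappa\geq s$, then $\PP[A_\kappa(s)>1]\ge\PP[N_\kappa(T_\kappa)\ge m]-1/\kappa$. Under universality the right side would tend to $1-q>0$, contradicting Theorem \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{infinitemean}]
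Put $G_k=\sum_{j=1}^{2^{k+1}}j\Lambda_{j+1}^\infty$, which tends to infinity. Then $\sum_k(G_k-G_{k-1})/G_k=\infty$ by the Abel--Dini theorem, while $G_k-G_{k-1}\le\frac92\gamma(2^k)$. So by Lemma \ref{lower}, $R_\infty$ jumps infinitely often on survival. By Lemma \ref{couple}, for any $s>t$, the probability that $\pi_\kappa(t)$ is a partition separating $1$ and $2$ has $\limsup$ at most
\[
\PP[N_\infty(s)>0,\ R_\infty(s)=R_\infty(t)].
\]
This vanishes as $s\to\infty$. By exchangeability the same holds for every pair.
\end{proof}

\section{Carrying capacity}\label{capacity}
In this section Assumption \ref{stable} holds and $\kappa$ is large. By that assumption, \eqref{compare} and \eqref{defect},
\begin{equation}\label{rho}
\rho_\kappa\ge\frac1{C\kappa},\qquad \rho_\kappa=o(g(\kappa)),\qquad c_\kappa(n)\le C\rho_\kappa\max\{n/\kappa,\kappa/n\}.
\end{equation}
Large families can throw the population far above $\kappa$, so we cannot confine its whole path. Instead we control its distribution at each time. We write $\PP_n$ and $\EE_n$ for the process started from $n$ individuals.

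\begin{lem}\label{confine}
Fix $\delta\in(0,1/6]$. There are functions $\Phi_\kappa\ge0$ with $\Phi_\kappa(0)=0$, numbers $\eps_\kappa\to0$, a constant $p_0>0$, and a constant multiple $\lambda_\kappa$ of $g(\kappa)$, with the following properties. Put $u_\kappa=2\log\kappa/\lambda_\kappa$.
\begin{enumerate}
\item[(a)] For $n\geq1$ we have $\Phi_\kappa(n)\le n/\kappa+\kappa/n$. If also $|n/\kappa-1|\ge3\delta$, then $\max\{n/\kappa,\kappa/n\}\le C\Phi_\kappa(n)$.
\item[(b)] $\EE_n\Phi_\kappa(N_\kappa(t))\le e^{-\lambda_\kappa t}\Phi_\kappa(n)+2\eps_\kappa$ for all $n\geq1$ and $t\geq0$.
\item[(c)] $\PP_n[N_\kappa(u_\kappa)>0]\ge p_0$ for all $n\ge1$. For each $\theta$, $\PP_n[\min_{t\le\theta/\rho_\kappa}N_\kappa(t)<m]\to0$ uniformly in $n\ge\kappa/2$.
\item[(d)] $\sup_{t\ge u_\kappa}\EE_1[\Phi_\kappa(N_\kappa(t))\mid N_\kappa(t)>0]\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\eta$ from Assumption \ref{stable}, take $a$ and $\psi$ from Lemma \ref{lyapunov}, and put $\lambda_\kappa=\eta g(\kappa)/(2+2a)$. Define two averages over integers $K$:
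\begin{align*}
\Psi(n)&=\text{the average of }\psi_K(n)=\kappa(\psi(n)-\psi(K))^+\text{ over }K\in[(1-2\delta)\kappa,(1-\delta)\kappa],\\
F(n)&=\text{the average of }f_K(n)=(n-K)^+/\kappa\text{ over }K\in[(1+\delta)\kappa,(1+2\delta)\kappa].
\end{align*}
Each range contains at least $\delta\kappa/2$ integers. Put $\Phi_\kappa(n)=(\Psi(n)+F(n))I\{n\ge1\}$. Part (a) is immediate from these formulas.

If $n>K$ then $L\psi_K(n)=0=\psi_K(n)$. If $1\le n\le K$, then Lemma \ref{lyapunov} gives
\begin{align*}
L\psi_K(n)&=\kappa L\psi(n)+\kappa n\sum_{j\ge1}\Lambda_{j+1}^{\kappa,n}\big(\psi(K)-\psi(n+j)\big)^+\\
&\le-\lambda_\kappa\psi_K(n)+4\sum_{j\ge1}j\Lambda_{j+1}^{\kappa,n}I\{n\le K<n+j\},
\end{align*}
where we used $\psi(K)-\psi(n+j)\le j/K^2\le4j/\kappa^2$. Similarly, if $n>K$ then $Lf_K(n)=n\bar\Lambda^{\kappa,n}/\kappa\le-\lambda_\kappa f_K(n)$. If $n\le K$ then $f_K(n)=0$ and
\[
Lf_K(n)\le2\sum_{j\ge1}j\Lambda_{j+1}^{\kappa,n}I\{n\le K<n+j\}.
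\]
In either range, the average of the indicator over $K$ is at most
\[
\min\Big\{1,\frac{2j}{\delta\kappa}\Big\}\le\frac{4j}{\delta(\kappa+j)}.
\]
By \eqref{defect}, the averaged error terms are therefore at most $16g(\kappa)V(\kappa)/\delta$. Write this bound as $\lambda_\kappa\eps_\kappa$, so that $\eps_\kappa\to0$. For $n\ge1$ we have shown that
\begin{equation}\label{foster}
L\Psi(n)\le\lambda_\kappa(\eps_\kappa-\Psi(n)),\qquad LF(n)\le\lambda_\kappa(\eps_\kappa-F(n)).
\end{equation}
Lowering the value of a function at $0$ preserves such an inequality. So $L\Phi_\kappa\le\lambda_\kappa(2\eps_\kappa-\Phi_\kappa)$ everywhere, and (b) follows by localisation and Fatou's lemma.

For (c), fix an integer $l\ge0$. We have $\Psi(l)\ge\kappa/(l+a)-2$ and $\Psi(n)\le\kappa/(n+a)$. Apply \eqref{foster} up to the hitting time of $l$. Uniformly in $n>l$ and $t$, this gives
\[
\PP_n[N_\kappa\text{ hits }l\text{ by time }t]\le(1+o(1))(l+a)\Big(\frac1{n+a}+\frac{\eps_\kappa\lambda_\kappa t}{\kappa}\Big).
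\]
For $l=0$ and $t=u_\kappa$ the bound is at most $a/(1+a)+o(1)$, so we may take $p_0=1/(2+2a)$. For $l=m-1$, $n\ge\kappa/2$ and $t=\theta/\rho_\kappa\le C\theta\kappa$, it tends to zero.

For (d), let $x(t)$ be the conditional expectation in question. By (b) and (c), $x(t)\le2\kappa/p_0$ for $t\le u_\kappa$. By the same two statements and the Markov property,
\[
x(t+u_\kappa)\le\big(\kappa^{-2}x(t)+2\eps_\kappa\big)/p_0\qquad\text{for all }t\geq0.
\]
By induction $x(t)\le2\kappa/p_0$ for all $t$. One more application of the last inequality gives (d).
\end{proof}

The next result says that the marks become Poisson once the population is of order $\kappa$.

\begin{lem}\label{window}
Fix $\theta>0$. The following hold uniformly over initial sizes $n\in[\kappa/2,2\kappa]$. First,
\begin{equation}\label{average}
\rho_\kappa\,\EE_n\int_0^{\theta/\rho_\kappa}\Big(\Big|\frac{N_\kappa(t)}\kappa-1\Big|+\Big|\frac{c_\kappa(N_\kappa(t))}{\rho_\kappa}-1\Big|\Big)dt\to0 .
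\end{equation}
Second, if $\nu_\kappa\to\nu$, then the marks in $[0,\theta/\rho_\kappa]$ can be coupled to agree, with probability tending to one, with a Poisson process in which each mark $B$ has rate $\rho_\kappa\nu_{m,|B|}$.
\end{lem}
\begin{proof}
Let $b_{\kappa,n}(B)$ be the rate of the mark $B$ at size $n$. It is at most $c_\kappa(n)$. For $n\ge m$ and $|B|=k$,
\[
b_{\kappa,n}(B)=n\sum_{i\ge2}\Lambda_i^{\kappa,n}\frac{(i)_2}{(n+i-1)_2}\cdot\frac{(i-2)_{k-2}(n-1)_{m-k}}{(n+i-3)_{m-2}} .
\]
Suppose that $n/\kappa\to1$, and put $x_i=i/(\kappa+i)$. Uniformly in $i$, we have $n/(n+i-1)_2\sim\kappa/(\kappa+i)^2$, and the last fraction equals $x_i^{k-2}(1-x_i)^{m-k}+o(1)$. So Assumption \ref{stable}(b) gives $c_\kappa(n)/\rho_\kappa\to1$. If $\nu_\kappa\to\nu$, it also gives $b_{\kappa,n}(B)/\rho_\kappa\to\nu_{m,k}$.

Let $d_\kappa(n)$ be any one of $|n/\kappa-1|$, $|c_\kappa(n)/\rho_\kappa-1|$ and, when $\nu_\kappa\to\nu$, $|b_{\kappa,n}(B)/\rho_\kappa-\nu_{m,k}|$. Given $\eps>0$, we can choose $\delta$ so that $d_\kappa(n)\le\eps$ when $|n/\kappa-1|<3\delta$ and $\kappa$ is large. By \eqref{rho} and Lemma \ref{confine}(a), for all $n\geq0$,
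\[
d_\kappa(n)\le\eps+C\Phi_\kappa(n)+I\{n=0\}.
\]
Lemma \ref{confine}(b) and (c) now give, for $n\in[\kappa/2,2\kappa]$,
\[
\rho_\kappa\,\EE_n\int_0^{\theta/\rho_\kappa}d_\kappa(N_\kappa(t))\,dt\le\theta\eps+C\big(4\rho_\kappa/\lambda_\kappa+2\theta\eps_\kappa\big)+o(1).
\]
Since $\rho_\kappa/\lambda_\kappa\to0$ and $\eps$ is arbitrary, the left side tends to zero. This proves \eqref{average}.

For the coupling, write $b=b_{\kappa,N_\kappa(t-)}(B)$ and $b'=\rho_\kappa\nu_{m,|B|}$. Retain each mark $B$ with probability $\min\{1,b'/b\}$, and add extra marks $B$ at rate $(b'-b)^+$. The resulting marks have constant intensities. By Watanabe's characterisation \cite[Chapter II]{Bremaud}, they form a Poisson process independent of the past. The expected number of changes is $\sum_B\EE_n\int_0^{\theta/\rho_\kappa}|b-b'|\,dt$, which tends to zero by the previous display.
\end{proof}

It remains to connect this regime with the initial growth.

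\begin{lem}\label{half}
Universality holds for the sampling time $H_\kappa$. Moreover:
\begin{enumerate}
\item[(a)] $\PP[H_\kappa<\infty]\to1-q$ and $\PP[H_\kappa<\infty,\ N_\kappa(H_\kappa)>2\kappa]\to0$;
\item[(b)] $\PP[H_\kappa=\infty,\ N_\kappa(t_\kappa)>0]\to0$ for any times $t_\kappa\to\infty$ in probability;
\item[(c)] $\PP[C\log\kappa/g(\kappa)<H_\kappa<\infty]\to0$ for some $C$.
\end{enumerate}
\end{lem}
\begin{proof}
Births have positive rate at each size below $\kappa/2$, so $H_\kappa$ is finite unless the population dies out. Lemma \ref{couple} gives $H_\kappa\to\infty$. So Theorem \ref{test}(i) applies, with a multiple of $g$, and in particular $\PP[H_\kappa<\infty]\to1-q$.

An overshoot above $2\kappa$ needs a jump larger than the current size. By \eqref{compare}, \eqref{lenglart} and Theorem \ref{criterion}, the probability of such a jump in $(s,H_\kappa]$ is negligible. This proves (a).

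For (b), note that $\PP[H_\kappa=\infty,N_\kappa(s)>0]\le\PP[N_\kappa(s)>0]-\PP[s<H_\kappa<\infty]$, which is negligible. For (c), apply Lemma \ref{confine} with $\delta=1/6$ to get
\[
\PP[u_\kappa<H_\kappa<\infty]\le\PP[1\le N_\kappa(u_\kappa)<\kappa/2]\le C\,\EE_1\Phi_\kappa(N_\kappa(u_\kappa))\to0.\qedhere
\]
\end{proof}

\section{Coalescence}\label{coalescence}
\begin{proof}[Proof of Theorem \ref{beyond}]
By Lemma \ref{half}(a) and the strong Markov property, Lemmas \ref{confine}(c) and \ref{window} apply from time $H_\kappa$ on the event $\{H_\kappa<\infty\}$.

(i) By Lemma \ref{half}, the part of $A_\kappa(s)$ accumulated before $H_\kappa$ satisfies condition (c) of Theorem \ref{criterion}. Since $H_\kappa\to\infty$, universality therefore holds if and only if
\[
\int_{H_\kappa}^{H_\kappa+\Theta_\kappa/\rho_\kappa}c_\kappa(N_\kappa(t))\,dt\to0
\]
in probability, where the integral is zero if $H_\kappa=\infty$. If $\Theta_\kappa$ is replaced by a fixed $\theta$, then by \eqref{average} the integral tends to $\theta$ in probability given $H_\kappa<\infty$. By monotonicity in $\theta$, the displayed condition is equivalent to $\Theta_\kappa\to0$.

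(ii) By Lemmas \ref{confine}(c) and \ref{half}(b), the events $\{N_\kappa(T_\kappa)\ge m\}$ and $\{H_\kappa<\infty\}$ differ by an event of vanishing probability. Their probabilities tend to $1-q>0$, so we may condition on the second one instead.

Measure time from $H_\kappa$ in units of $1/\rho_\kappa$. With probability tending to one, the marks in $[0,\theta+1]$ agree with those of a Poisson process with rates $\nu_{m,|B|}$ which is independent of the history up to $H_\kappa$. This Poisson process has no point at any fixed time, and $\Theta_\kappa\to\theta$. So for finitely many $v\in[0,\theta)$, the marks in $(\Theta_\kappa-v,\Theta_\kappa]$ are with high probability those in $(\theta-v,\theta]$. Likewise the marks in $(0,\Theta_\kappa]$ are those in $(0,\theta]$.

Read the Poisson marks backwards from $\theta$. While there are $l$ blocks, the blocks with a given set $B'\subset[l]$ of at least two ranks merge at rate
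\[
\sum_{B:\,B\cap[l]=B'}\nu_{m,|B|}=\nu_{l,|B'|}.
\]
So we obtain $\Pi$. This proves the first limit, jointly with $\pi_\kappa(H_\kappa)\to\Pi(\theta)$.

Let $\pi_\kappa'$ be the tree of the lowest $m$ levels at time $H_\kappa$. It is independent of the Poisson process, and converges to $\pi_\infty^*$ by Lemma \ref{half}. By Lemma \ref{lookdown}, $\pi_\kappa(t)=\Coag(\pi_\kappa(H_\kappa),\pi_\kappa'(t))$ for $t\le H_\kappa\leq T_\kappa$. As $H_\kappa\to\infty$, the second limit follows.

(iii) Fix $v>0$ and put $t_\kappa=T_\kappa-v/\rho_\kappa$. The hypothesis implies that $t_\kappa\to\infty$. We claim that
\begin{equation}\label{claim}
\PP\big[N_\kappa(t_\kappa)\in[\kappa/2,2\kappa]\ \big|\ N_\kappa(t_\kappa)>0\big]\to1 .
\end{equation}
Use Lemma \ref{confine} with $\delta=1/6$, so that $\Phi_\kappa\ge1/C$ at positive sizes outside $[\kappa/2,2\kappa]$. Along those $\kappa$ with $t_\kappa\ge u_\kappa$, the claim follows from part (d) of that lemma.

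Along the other $\kappa$ we have $\PP[N_\kappa(t_\kappa)>0]\ge p_0$, so events of vanishing probability may be ignored. By Lemma \ref{half} and the hypothesis, we may then assume that $H_\kappa\le t_\kappa-1/\rho_\kappa$ and $N_\kappa(H_\kappa)\le2\kappa$. Given the history up to $H_\kappa$, the expectation of $\Phi_\kappa(N_\kappa(t_\kappa))$ is at most $4e^{-\lambda_\kappa/\rho_\kappa}+2\eps_\kappa$, which tends to zero. This proves \eqref{claim}.

Now apply Lemmas \ref{confine}(c) and \ref{window} from time $t_\kappa$. Given $N_\kappa(t_\kappa)>0$, with probability tending to one we have $N_\kappa(T_\kappa)\ge m$ and the marks in $(t_\kappa,T_\kappa]$ agree with the Poisson marks. Since $\{N_\kappa(T_\kappa)\ge m\}\subset\{N_\kappa(t_\kappa)>0\}$, the same holds given $N_\kappa(T_\kappa)\ge m$. Reading the marks backwards gives $\Pi$ on $[0,v]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{beta}]
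Let $Q(x)=\sum_i\Lambda_i^\infty(i)_2/(x+i)^2=\int(x+y)^{-2}dU(y)$. For $z>0$,
\[
\frac{Q(z\kappa)}{Q(\kappa)}=\int\frac{\nu_\kappa(dx)}{(x+z(1-x))^2}.
\]
The right side, as a function of $z$, determines the measure, because its derivatives at $z=1$ give the moments of $1-x$. By compactness, $\nu_\kappa$ converges if and only if the left side converges for every $z$. As $Q$ is decreasing and $x^2Q(x)$ is increasing, this is equivalent to regular variation of $Q$, with some index $-\alpha\ge-2$. The finite mean gives $xQ(x)\to0$ and $U(x)/x\to0$. So $\alpha\ge1$, and $U$ cannot be regularly varying with index above one.

Karamata's theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT} says that, for $0<\alpha\le2$, $Q$ is regularly varying with index $-\alpha$ if and only if $U$ is regularly varying with index $2-\alpha$. Finally, by Euler's integral, the $\mathrm{Beta}(2-\alpha,\alpha)$ distribution integrates $(x+z(1-x))^{-2}$ to $z^{-\alpha}$, and $\delta_0$ integrates it to $z^{-2}$.
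\end{proof}

The exponent in the last theorem comes from comparing two scales. Families larger than $\kappa$ are included in the mean $r$ but rarely occur, so the population settles at a distance of order $\kappa\sum_{j\geq\kappa}j\Lambda_{j+1}^\infty$ below $\kappa$. Ordinary fluctuations have size $\sqrt\kappa$.

\begin{proof}[Proof of Theorem \ref{threehalves}]
The time $T_\kappa$ satisfies Assumption \ref{time}, by the argument given for $H_\kappa$. Write $y=\kappa-n$, so that $\bar\Lambda^{\kappa,n}=ry/\kappa$.

\emph{A moment of order $3/2$ suffices.} Since $\kappa^{3/2}i^2/(\kappa+i)^2\le i^{3/2}$, dominated convergence gives $\rho_\kappa=o(\kappa^{-1/2})$. Also $e_\kappa=\sum_{j>\kappa}j\Lambda_{j+1}^\infty=o(\kappa^{-1/2})$. Let
\[
\phi(y)=2y-\sqrt{y^2+\kappa},\qquad f(n)=\phi(\max\{\kappa-n,-\kappa\}).
\]
The function $\phi$ is concave, with $1\le\phi'\le3$, and $\phi''\le-1/(12\sqrt\kappa)$ on $[0,2\sqrt\kappa]$. Moreover $|f|\le4\kappa$.

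Let $1\le n<\kappa$. Then $f(n+j)\le\phi(y-j)+3jI\{j>\kappa\}$. Bound $\phi(y-j)$ by the tangent at $y$, keeping the second order term when $j=-1$. This gives
\[
\frac{Lf(n)}n\le-\frac{ry}\kappa+3e_\kappa-\frac{\Lambda_0^{\kappa,n}}{24\sqrt\kappa}I\{y\le\sqrt\kappa\}.
\]
When $y\le\sqrt\kappa$ and $\kappa$ is large, $\Lambda_0^{\kappa,n}\ge r/2$. So whatever the value of $y$, we have $Lf(n)\le-rn/(50\sqrt\kappa)$ for large $\kappa$. Optional stopping yields
\[
\EE\int_0^{T_\kappa}N_\kappa(t)\,dt\le C\kappa^{3/2}.
\]
Fix $\theta>0$. By \eqref{average}, on $\{\Theta_\kappa>\theta\}$ the integral is at least $\theta\kappa/(2\rho_\kappa)$, outside an event of vanishing probability. Since $\kappa/\rho_\kappa\gg\kappa^{3/2}$, Markov's inequality gives $\PP[\Theta_\kappa>\theta]\to0$. Apply Theorem \ref{beyond}(i).

\emph{No lower moment suffices.} Choose $\beta\in(p,3/2)$, and let $j_1=2$ and $j_{k+1}=2^{j_k}$. Take $\Lambda_2^\infty=1$ and $\Lambda_{j_k+1}^\infty=j_k^{-\beta}$ for $k\geq1$, with all other intrinsic rates zero. The moment of order $p$ is finite. Let $\kappa\to\infty$ along the sequence $(j_k)$.

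Call a jump large if its size is at least $\kappa$. All other jumps have size at most $\log_2\kappa$. For $n<\kappa$, their rates per individual have first moment at most $ry/\kappa-\kappa^{1-\beta}$ and second moment at most $C\log\kappa$. Let $L'$ be the generator restricted to these small jumps, and let $h(n)=e^{(n-\kappa)/\sqrt\kappa}$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
L'h(n)\le nh(n)\Big[\frac1{\sqrt\kappa}\Big(\frac{ry}\kappa-\kappa^{1-\beta}\Big)+\frac{C\log\kappa}\kappa\Big].
\]
As $\beta<3/2$, the bracket is negative for large $\kappa$ when $y\le\kappa^{2-\beta}/(2r)$. For the other $y$, we have $h(n)\le\exp(-\kappa^{3/2-\beta}/(2r))$ and the bracket is bounded. Kill the process at its first large jump, giving $h$ the value zero there, and apply optional stopping. We obtain
\[
\PP[T_\kappa\le\kappa^2\text{ and the jump at }T_\kappa\text{ is small}]\le h(1)+C\kappa^3\exp\big(-\kappa^{3/2-\beta}/(2r)\big)\to0 .
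\]

Suppose that universality held. Then $\PP[T_\kappa<\infty]\to1-q=1$, and condition (c) of Theorem \ref{criterion} would hold. For $1\le n<\kappa$ we have $c_\kappa(n)\ge2/(n+1)\ge2/\kappa$. So a finite $T_\kappa$ is at most $s+\kappa A_\kappa(s)/2$, and hence $\PP[T_\kappa\le\kappa^2]\to1$. By \eqref{compare} and \eqref{lenglart}, the probability of a large jump in $(s,T_\kappa]$ would be negligible. Thus the probability in the last display would tend to one, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFS} M. Andr\'e, F. Foutel-Rodier and E. Schertzer. Moments of density-dependent branching processes and their genealogy. arXiv:2509.05231, 2025.
\bibitem{Athreya} K. B. Athreya. Coalescence in the recent past in rapidly growing populations. \emph{Stochastic Process. Appl.} 122:3757--3766, 2012.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
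\bibitem{Bremaud} P. Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.
\bibitem{Cheek} D. Cheek. The coalescent tree of a Markov branching process with generalised logistic growth. \emph{J. Math. Biol.} 84, 2022. arXiv:2012.13382.
\bibitem{DK25} M. Dai Pra and J. Kern. Multi-type logistic branching processes with selection: frequency process and genealogy for large carrying capacities. arXiv:2507.12601, 2025.
\bibitem{DK99} P. Donnelly and T. G. Kurtz. Particle representations for measure-valued population models. \emph{Ann. Probab.} 27:166--205, 1999.
\bibitem{DL} T. Duquesne and C. Labb\'e. On the Eve property for CSBP. \emph{Electron. J. Probab.} 19, 2014.
\bibitem{GN} R. Garrett and J. E. Nava Trejo. Genealogies under logistic growth. arXiv:2509.05217, 2025.
\bibitem{HJR} S. C. Harris, S. G. G. Johnston and M. I. Roberts. The coalescent structure of continuous-time Galton--Watson trees. \emph{Ann. Appl. Probab.} 30:1368--1414, 2020.
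\bibitem{Johnston} S. G. G. Johnston. The genealogy of Galton--Watson trees. \emph{Electron. J. Probab.} 24, 2019.
\bibitem{Kingman} J. F. C. Kingman. The coalescent. \emph{Stochastic Process. Appl.} 13:235--248, 1982.
\bibitem{Lambert} A. Lambert. The branching process with logistic growth. \emph{Ann. Appl. Probab.} 15:1506--1535, 2005.
\bibitem{Pitman} J. Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27:1870--1902, 1999.
\bibitem{Sagitov} S. Sagitov. The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} 36:1116--1125, 1999.
\bibitem{Schweinsberg} J. Schweinsberg. Coalescent processes obtained from supercritical Galton--Watson processes. \emph{Stochastic Process. Appl.} 106:107--139, 2003.
\end{thebibliography}
\end{document}
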